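\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\htau}{\widehat\tau}

\title{Optimal aggregation for heterogeneous treatment effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal remainder in oracle inequalities for ensembles of $M$ arbitrary estimators of a conditional average treatment effect, when the propensity score and the baseline regression are H\"older smooth and the covariate law is known. Candidates are compared through a least-squares criterion deprived of its diagonal. Matching lower bounds show that, unlike in regression, the leading constant $1$ can cost a power of $n$ more than the leading constant $1+o(1)$.
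\end{abstract}

\section{Introduction}

Aggregation turns a list of competing estimators into a single one that does almost as well as the best of them. In bounded least-squares regression, the price for $M$ candidates and $n$ validation points is of order $\log M/n$ \cite{Nem00,Tsy03,Aud07,LR14}, whether or not the leading constant of the oracle inequality is required to be $1$. These results rest on the fact that the difference of two risks can be estimated without bias.

This fact is lost for the conditional average treatment effect $\tau$ of an observational study, because no individual effect is ever observed. Validation then relies on proxy losses built from estimates of the propensity score and of the outcome regressions \cite{NW21,FS23}. Lan and Syrgkanis \cite{LS24} asked how well an ensemble of $M$ arbitrary candidates can compete with the best one. Their remainder, the best we know of, is $\log M/n$ plus the squared product of the nuisance errors. It is optimal when this product is negligible. To our knowledge the optimal remainder was unknown otherwise. The minimax theory of treatment effects \cite{GH20,KBRW24,HL26,LN26} is concerned with estimating a smooth $\tau$, whereas in aggregation neither $\tau$ nor the candidates have any regularity. Adapting across different classes of functions is among the open challenges listed in \cite[Section 3.5.3]{CFI25}.

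We solve this aggregation problem when the propensity score is $\alpha$-smooth, the regression of the untreated outcome is $\beta$-smooth, and the covariates have a known density on $[0,1]^d$. Put
\[
r_\gamma(u)=\frac un+\Big(\frac u{n^2}\Big)^{\frac{2\gamma}{2\gamma+d}} .
\]
For the mean squared error, the optimal remainder is of order
\[
r_{\alpha+\beta}(\log M)\ \text{ with leading constant }1+\varepsilon,
\qquad
r_{\alpha}(\log M)\ \text{ with leading constant }1 .
\]
For the overlap-weighted error we find the optimal remainder for every leading constant in $[1,2]$, and a single procedure follows the whole trade-off without knowing $\alpha$ or $\beta$.

To compare, fix $M$. With minimax nuisance estimators, the bound of \cite{LS24} is of order $n^{-2\alpha/(2\alpha+d)}$ in this model. With the same leading constant $1$, we obtain the square of this quantity, down to $1/n$. If both outcome regressions were $\beta$-smooth, their nuisance term would become $n^{-2\alpha/(2\alpha+d)-2\beta/(2\beta+d)}$. This is still polynomially larger than the second term of $r_{\alpha+\beta}$.

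Our method is related to the analysis of kernel selection by Lerasle, Magalh\~aes and Reynaud-Bouret \cite{LMR15}. They split the least-squares criterion of a kernel estimator into a diagonal part, which gives the minimal penalty, and a $U$-statistic, which concentrates. Our statistic resembles a weighted bilinear form of what is left after removing the diagonal. It feels the two nuisance functions only through the product of their approximation errors, even on partitions with far more than $n$ cells, and it needs no smoothness of the weight. Since the weight will be the difference of two candidates, the dictionary can be arbitrary.

Several ingredients are borrowed. Second-order bias corrections are due to Robins et al.\ \cite{RLTV08} and were applied to smooth effects in \cite{KBRW24}. The resolution is chosen as in \cite{GL11}. Aggregation by midpoints comes from \cite{Aud07,Men19,KRV24}. The lower bounds hide an effect behind correlated oscillations of two functions, as in \cite{RTLV09,KBRW24}, and condition on the design, as in \cite{SGWH20}. What forces the price of the constant $1$ is that one of these oscillations can be placed in the part of $\tau$ that the dictionary misses.

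Section~\ref{sec:set} presents the model, three examples and the procedure. Oracle inequalities are given in Section~\ref{sec:opt}, including one for an unknown design. Section~\ref{sec:min} shows that their remainders are minimal and says what is left open. The two theorems are proved in Section~\ref{sec:proofs}, and the remaining computations are in the appendix.

\section{Aggregation for least-squares estimation of treatment effects}\label{sec:set}

\subsection{Setting}

Let $Z_i=(X_i,A_i,Y_i)$, $i\le n$, $n\ge2$, be i.i.d.\ copies of $(X,A,Y)\in[0,1]^d\times\{0,1\}\times[-1,1]$, with law $P$. Let $f$ be the density of $X$ and
\begin{gather*}
\pi(x)=P(A=1\mid X=x),\qquad v=\pi(1-\pi),\\
\E[Y\mid X=x,A=a]=\mu(x)+a\tau(x).
\end{gather*}
When $X$ contains all confounders, $\tau$ is the conditional average treatment effect. We assume throughout that, for a known $\Gamma\ge6$,
\begin{equation}\label{eq:Gamma}
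\Gamma^{-1}\le f\le\Gamma,\qquad v\ge\Gamma^{-1}.
\end{equation}
The norms $\|\cdot\|_p$ and $\|\cdot\|=\|\cdot\|_2$ refer to Lebesgue measure. For $w\in\{1,v\}$, the loss is
\[
\ell(t)=\|t-\tau\|_w^2,\qquad\text{where}\quad \langle g,g'\rangle_w=\int gg'wf .
\]
By \eqref{eq:Gamma}, $\|g\|\le\Gamma\|g\|_w$. A \emph{dictionary} $\cF$ is a set of at most $M$ measurable functions with values in $[-2,2]$, where $M\ge2$. It typically consists of estimators fitted on other data. We put $R_*=\min_{t\in\cF}\ell(t)$. An \emph{ensemble} is an estimator, possibly randomized, with values in the linear span of $\cF$.

Fix $L\ge1$. A function belongs to $H^\gamma$ if its derivatives of order at most $\lceil\gamma\rceil-1$ are bounded by $L$, and those of top order are $(\gamma-\lceil\gamma\rceil+1)$-H\"older with constant $L$. For $\alpha,\beta>0$, $\cP_f(\alpha,\beta)$ is the set of laws with covariate density $f$ that satisfy \eqref{eq:Gamma}, $\pi\in H^\alpha$ and $\mu\in H^\beta$. Nothing is assumed about $\tau$.

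Let $\mathcal I_j$ be the partition of $[0,1]^d$ into $D_j=2^{jd}$ dyadic cubes. The procedure uses a working density $\bar f$ with values in $[\Gamma^{-1},\Gamma]$, not necessarily of integral one, and a weight $\omega$ with values in $[0,2\Gamma]$. They may be computed from a second, independent sample of size $n$, on which we then condition. The \emph{coarse partition} is the finest $\mathcal I_i$ with $D_i\le\sqrt n$.

\paragraph{Example 1: Overlap-weighted error.} Here $f$ is known and $w=v$, so that $\ell$ is the excess risk for the loss of \cite{NW21}. We take $\bar f=f$ and $\omega=1$.

\paragraph{Example 2: Mean squared error.} Here $f$ is known and $w=1$, which is the loss of \cite{LS24}. We take $\bar f=f$ and $\omega=1/(\bar\pi(1-\bar\pi))$, where $\bar\pi$ is the regressogram of $A$ on the coarse partition, truncated to $[\Gamma^{-1},1-\Gamma^{-1}]$.

\paragraph{Example 3: Unknown design.} Here $w$ and $\omega$ are as in Example 2, but $f$ is unknown and belongs to $H^\zeta$ for some $\zeta\in(0,1]$. We take for $\bar f$ the histogram on the coarse partition, truncated to $[\Gamma^{-1},\Gamma]$.

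\subsection{Oracle inequalities and penalized comparisons}

We look for an ensemble $\htau$ such that $\ell(\htau)\le(1+\varepsilon)R_*$ up to a small remainder. Since
\begin{equation}\label{eq:diff}
\ell(s)-\ell(t)=-2\Big\langle s-t,\ \tau-\frac{s+t}2\Big\rangle_w ,
\end{equation}
the task is to estimate $\langle g,\tau-t\rangle_w$ for $|g|\le4$ and $|t|\le2$. Now $v(\tau-t)$ is the conditional covariance of $A$ and $Y-At(X)$ given $X$. The difficulty is therefore to integrate a product of two regression functions against a rough weight.

Recall the situation of \cite{LMR15}. Let $k$ be a symmetric kernel and $A_k(x,x')=\int k(x,z)k(z,x')dz$. The least-squares criterion of the density estimator $n^{-1}\sum_ik(X_i,\cdot)$ equals
\[
-\frac1{n^2}\sum_{i,i'}(2k-A_k)(X_i,X_{i'}) .
\]
The minimal penalty of \cite{LMR15} exactly compensates the mean of the diagonal terms. For $i\ne i'$, the mean of $(2k-A_k)(X_i,X_{i'})$ is the squared norm of the density minus the \emph{squared} norm of the bias. Equation \eqref{eq:G2} below is a weighted analogue of this identity.

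For $I\in\mathcal I_j$, let $\bar P(I)=\int_I\bar f$ and let $\bar P_I$ be the probability on $I$ with density proportional to $\bar f$. Let $\Pi_I$ be the orthogonal projection of $L^2(\bar P_I)$ onto the polynomials of degree at most $\lfloor d/2\rfloor$, and let $k_I$ be its kernel. Define the symmetric function
\[
G_{I,g}(x,x')=\big(g(x)+g(x')\big)k_I(x,x')-\int g(z)k_I(x,z)k_I(z,x')\,d\bar P_I(z).
\]
For $g=1$ this is $2k_I-A_{k_I}$. For all bounded $g,F,F'$,
\begin{gather}
\int G_{I,g}(x,x')\,d\bar P_I(x')=g(x),\label{eq:G1}\\
\begin{split}
\frac12\iint G_{I,g}(x,x')\big(F(x)-F(x')\big)\big(F'(x)-F'(x')\big)\,d\bar P_I^{\otimes2}\\
=\int g\,(F-\Pi_IF)(F'-\Pi_IF')\,d\bar P_I .
\end{split}\label{eq:G2}
\end{gather}
Indeed, \eqref{eq:G1} follows from $\Pi_I1=1$. By \eqref{eq:G1} and symmetry, the left side of \eqref{eq:G2} is $\int g\,(FF'-F\,\Pi_IF'-F'\,\Pi_IF+\Pi_IF\,\Pi_IF')\,d\bar P_I$.

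\paragraph{Pair statistics.} Draw an independent Poisson variable $N$ with mean $n/2$. If $N>n$, return any element of $\cF$. Otherwise keep $Z_1,\dots,Z_N$. Let $N_I$ be the number of these observations with covariate in $I$, and let $Z_I,Z_I'$ be the first two of them. With $\varpi(z)=1-(1+z)e^{-z}$, a \emph{pair statistic} is
\[
S_j(g,t)=\sum_{I\in\mathcal I_j}\lambda_I\,\mathbf 1_{\{N_I\ge2\}}\,\psi_{I,g,t}(Z_I,Z_I'),
\qquad \lambda_I=\frac{\bar P(I)}{\varpi(n\bar P(I)/2)} .
\]
Unless otherwise stated, for $z=(x,a,y)$ and $z'=(x',a',y')$,
\begin{equation}\label{eq:psi}
\psi_{I,g,t}(z,z')=\tfrac12\,G_{I,\omega g}(x,x')\,(a-a')\,\big(y-at(x)-y'+a't(x')\big).
\end{equation}

\paragraph{Choice of the resolution.} Fix $u\ge1$ and a finite nonempty set $J$ of levels such that $D_j\ge n$. The default is $J_n=\{j:n\le D_j\le2^dn^2\}$, which has at most $\log_2n+2$ elements. With the constant $C_0$ of \eqref{eq:dev} below, and omitting $(g,t)$ from the notation, put
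\[
\sigma_j=C_0\Big(\|g\|\frac{\sqrt{uD_j}}n+\frac{uD_j}{n^2}\Big),
\qquad
\Delta_j=\max_{i\in J,\ i\ge j}\big(|S_i-S_j|-2\sigma_i\big)_+ .
\]
Let $\hat\jmath$ minimize $\Delta_j+2\sigma_j$ over $J$, and let $\widehat S(g,t)=S_{\hat\jmath}(g,t)$.

\paragraph{The criterion.} Let $\cF_2=\{(t+t')/2:t,t'\in\cF\}$ and $\kappa=1/(36\Gamma^2)$. The aggregate is
\begin{equation}\label{eq:agg}
\htau\in\arg\min_{s\in\cF_2}\mathcal C(s),\qquad
\mathcal C(s)=\max_{t\in\cF}\Big\{-2\widehat S\Big(s-t,\frac{s+t}2\Big)+\kappa\|s-t\|^2\Big\}.
\end{equation}

\subsection{Probabilistic tools}

\paragraph{Poissonization.} Chernoff's bound gives $\mathbb P(N>n)\le e^{-n/6}$. In the analysis we extend the sample to an infinite sequence and always compute $S_j$ from $Z_1,\dots,Z_N$. This changes $\htau$ only when $N>n$. The summands of $S_j$ are then independent. With $P(I)=\int_If$, we have $\mathbb P(N_I\ge2)=\varpi(nP(I)/2)$. Given $N_I\ge2$, the observations $Z_I,Z_I'$ are independent with law $P(\cdot\mid X\in I)$.

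\paragraph{Bernstein's inequality.} If the $W_i$ are independent, $|W_i|\le b$ and $\sum_i\E W_i^2\le V$, then for all $u>0$ \cite[Theorem 2.10]{BLM13}
\begin{equation}\label{eq:bern}
\mathbb P\Big(\Big|\sum_i(W_i-\E W_i)\Big|>\sqrt{2Vu}+bu/3\Big)\le2e^{-u}.
\end{equation}
We keep one pair per cube in order to apply \eqref{eq:bern}. For the complete $U$-statistic, the inequality of \cite{GLZ00} used in \cite{LMR15} would contain a term $u^2D_j/n^2$, which is too large by a factor $u\approx\log M$.

\paragraph{Assouad's lemma.} Let $\mathsf h^2(\mathbb P,\mathbb Q)=\int(\sqrt{d\mathbb P}-\sqrt{d\mathbb Q})^2$. It is subadditive over products, and $\mathsf h$ dominates the total variation distance. Suppose that $\mathsf h^2(\mathbb P_\xi,\mathbb P_{\xi'})\le1/4$ whenever $\xi,\xi'\in\{0,1\}^m$ differ in one coordinate. If $\xi$ is uniform, every estimator of $\xi$ errs on each coordinate with probability at least $1/4$ \cite[Section 2.7.2]{Tsy09}.

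\section{Optimal oracle inequalities for aggregation}\label{sec:opt}

\subsection{Main assumptions}

The theorem uses two properties of the pair statistics. They are required for all $j\in J$, $I\in\mathcal I_j$, $|g|\le4$ and $|t|\le2$:
\begin{align}
|\psi_{I,g,t}(z,z')|&\le\Upsilon\Big(|g(x)|+|g(x')|+D_j\int_I|g|\Big),\label{eq:A1}\\
\big|\E S_j(g,t)-\langle g,\tau-t\rangle_w\big|&\le\|g\|\big(b_j+\eta_j\|\tau-t\|\big).\label{eq:A2}
\end{align}
The constant $\Upsilon$ is known. The nonnegative sequences $(b_j)$ and $(\eta_j)$ are nonincreasing and need not be known.

From now on, $\square$ is a positive constant that depends only on $d,\Gamma,\Upsilon$, and $\square_*$ may also depend on $\alpha,\beta,\zeta,L$. Both can differ between occurrences. In all examples $\Upsilon$ depends only on $d$ and $\Gamma$.

\subsection{The aggregation theorem}

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:A1} and \eqref{eq:A2}. With probability at least $1-2|J|M^3e^{-u}-e^{-n/6}$, the aggregate \eqref{eq:agg} satisfies, for every $j\in J$ such that $\eta_j\le\kappa/10$,
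\begin{equation}\label{eq:oracle}
\ell(\htau)\le(1+\square\,\eta_j^2)R_*+\square\Big(b_j^2+\frac{uD_j}{n^2}\Big).
\end{equation}
If $J=\{j\}$ and $\eta_j\le\kappa/10$, then $\htau$ does not depend on $u$, and $\E\ell(\htau)$ is bounded by the right side of \eqref{eq:oracle} with $\log M$ in place of $u$.
\end{theorem}

Three comments are in order.
\begin{itemize}
\item The two parts of the bias play different roles. The part $b_j$ enters the remainder, while the part proportional to $\|\tau-t\|$ only affects the leading constant.
\item The regression remainder $u/n$ corresponds to $D_j\approx n$. Finer partitions reduce both biases and increase the variance, and the procedure finds the best compromise by itself.
\item For $J=J_n$ and a fixed confidence level, $u$ is of order $\log M+\log\log n$. This is of order $\log M$ as soon as $M\ge\log n$.
\end{itemize}

\subsection{Main examples}

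For a function $F$, let $e_j(F)$ be the largest, over $I\in\mathcal I_j$, of the uniform distances on $I$ from $F$ to the polynomials of degree at most $\lfloor d/2\rfloor$. Let $o_j(F)$ be the largest oscillation of $F$ on a cube of $\mathcal I_j$. Both are nonincreasing in $j$.

\begin{proposition}\label{prop:bias}
Let $\delta=\|f/\bar f-1\|_\infty+\|\omega v-w\|_\infty$. The statistics defined by \eqref{eq:psi} satisfy \eqref{eq:A1} and \eqref{eq:A2} with
\[
b_j=\square\big(e_j(\pi)e_j(\mu)+o_j(f/\bar f)\,o_j(\pi)\,o_j(\mu)\big),
\qquad \eta_j=\square\big(\delta+e_j(\pi)\big).
\]
\end{proposition}

In the rest of this section $P\in\cP_f(\alpha,\beta)$.

\paragraph{Example 1 (continued).} Define
\[
\Psi(u,R)=r_{\alpha+\beta}(u)+R^{\frac d{2\alpha+d}}\Big(\frac u{n^2}\Big)^{\frac{2\alpha}{2\alpha+d}} .
\]

\begin{corollary}\label{cor:ex1}
In Example 1 with $J=J_n$, with probability at least $1-2|J_n|M^3e^{-u}-e^{-n/6}$,
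\begin{equation}\label{eq:ex1}
\ell(\htau)\le R_*+\square_*\Psi(u,R_*).
\end{equation}
With $J=\{j\}$,
\begin{equation}\label{eq:ex1j}
\E\ell(\htau)\le(1+\square_*2^{-2j\alpha})R_*+\square_*\Big(2^{-2j(\alpha+\beta)}+\frac{D_j\log M}{n^2}\Big).
\end{equation}
\end{corollary}

The estimator in \eqref{eq:ex1} uses none of $\alpha,\beta,L,R_*$. Theorem~\ref{thm:lower} shows that each of the three terms of $\Psi$ is necessary.

\paragraph{Examples 2 and 3 (continued).}

\begin{corollary}\label{cor:ex23}
Let $\gamma=\alpha+\beta$ in Example 2, and $\gamma=\min\{\alpha+\beta,\ (\alpha\wedge1)+(\beta\wedge1)+\zeta\}$ in Example 3. There is $\nu>0$, depending only on $d,\alpha,\zeta$, such that with $J=J_n$ and with probability at least $1-2|J_n|M^3e^{-u}-\square/n$,
\[
\ell(\htau)\le(1+\square_*n^{-\nu})R_*+\square_*r_\gamma(u).
\]
For a suitable single level, the same bound holds for $\E\ell(\htau)$ with $u=\log M$.
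\end{corollary}

An unknown design thus leaves the remainder unchanged when $\zeta\ge(\alpha-1)_++(\beta-1)_+$. If $\alpha,\beta\le1$, any $\zeta>0$ is enough.

One may also take for $\cF$ an $L^2$-net of any class of effects. A net of radius $\rho$ and log-cardinality $\mathcal H(\rho)\ge1$ gives a squared error of order $\rho^2+r_\gamma(\mathcal H(\rho))$. For H\"older balls, Example 2 returns the known exponent of \cite{KBRW24}.

\paragraph{Example 2 with leading constant $1$.} The error of $\omega$ prevents \eqref{eq:psi} from reaching the constant $1$. We use instead inverse propensity weights with a second-order correction, in the manner of \cite{RLTV08}:
\begin{multline}\label{eq:psi2}
\psi_{I,g,t}(z,z')=g(x)\Big[ay\,\frac{2\bar\pi(x)-k_I(x,x')a'}{\bar\pi(x)^2}\\
-(1-a)y\,\frac{2(1-\bar\pi(x))-k_I(x,x')(1-a')}{(1-\bar\pi(x))^2}-t(x)\Big].
\end{multline}

\begin{proposition}\label{prop:exact}
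Let $w=1$ and $\bar f=f$. There are a pilot estimator $\bar\pi$ and a level $j$, both depending on $\alpha$, such that the aggregate built from \eqref{eq:psi2} with $J=\{j\}$ satisfies
\[
\E\ell(\htau)\le R_*+\square_*r_\alpha(\log M).
\]
\end{proposition}

\section{Minimal remainders for aggregation}\label{sec:min}

In this section $f$ is any fixed density satisfying \eqref{eq:Gamma}, and $2\le M\le2^n$. Estimators may use $f$, $\alpha$ and $\beta$.

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
For every $R\in[0,1]$ there is a dictionary of at most $M$ functions such that every ensemble $\htau$ satisfies
\[
\sup\big\{\E\ell(\htau)-R_*\ :\ P\in\cP_f(\alpha,\beta),\ R_*\le R\big\}\ \ge\ \square_*\Psi(\log M,R).
\]
The bound holds for every estimator if $R=0$. It also holds for every estimator if $R=1$, $\alpha<d/6$, $M\le n$ and $n$ is large enough.
\end{theorem}

\subsection{The price of the leading constant}

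The minimal remainder for the leading constant $1+\varepsilon$ is
\[
\cR_w(\varepsilon)=\sup_{|\cF|\le M}\ \inf_{\htau}\ \sup_{P\in\cP_f(\alpha,\beta)}\big\{\E\ell(\htau)-(1+\varepsilon)R_*\big\},
\]
where the infimum is over ensembles based on $n$ observations in total.

\begin{corollary}\label{cor:minimax}
Up to factors $\square_*$, uniformly in $\varepsilon\in[0,1]$,
\[
\cR_v(\varepsilon)\asymp r_{\alpha+\beta}(\log M)+\min\Big\{\varepsilon^{-\frac d{2\alpha}}\frac{\log M}{n^2},\ \Big(\frac{\log M}{n^2}\Big)^{\frac{2\alpha}{2\alpha+d}}\Big\}.
\]
Moreover $\cR_1(0)\asymp r_\alpha(\log M)$. For each fixed $\varepsilon>0$, $\cR_1(\varepsilon)\asymp r_{\alpha+\beta}(\log M)$, with constants that may depend on $\varepsilon$.
\end{corollary}

For bounded $M$, the regression remainder $1/n$ is therefore attainable with constant $1+\varepsilon$ if and only if $\alpha+\beta\ge d/2$. With constant $1$ it is attainable if and only if $\alpha\ge d/2$: the smoothness of the baseline no longer helps. For instance, if $d=8$, $\alpha=1$ and $\beta=3$, the minimal remainder is $n^{-1}$ for every fixed $\varepsilon>0$ and $n^{-2/5}$ for $\varepsilon=0$. Since $\alpha<d/6$, this gap persists over all estimators.

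Three questions are not settled here. For the mean squared error, we do not match the lower bound when $\varepsilon$ tends to $0$ at an intermediate speed. Outside the two cases stated in Theorem~\ref{thm:lower}, we do not know whether estimators that leave the span of $\cF$ can improve the last term of $\Psi$. For an unknown design, Corollary~\ref{cor:ex23} is shown to be sharp only when $r_\gamma\asymp r_{\alpha+\beta}$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}

\emph{Concentration.} We have $\varpi(z)\ge z^2e^{-z}/2$ and $\varpi'(z)=ze^{-z}$, so $0\le z\varpi'(z)/\varpi(z)\le2$. Hence
\begin{equation}\label{eq:theta}
\theta_I:=\frac{\varpi(nP(I)/2)}{\varpi(n\bar P(I)/2)}
\quad\text{satisfies}\quad
|\log\theta_I|\le2\Big|\log\frac{P(I)}{\bar P(I)}\Big|\le4\log\Gamma .
\end{equation}
Since $D_j\ge n$, we have $n\bar P(I)\le\Gamma$, and so $\lambda_I\le\square D_j/n^2$. Let $W_I$ be the summand of $S_j(g,t)$ indexed by $I$. By \eqref{eq:A1}, \eqref{eq:Gamma} and Jensen's inequality,
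\[
|W_I|\le\square\frac{D_j}{n^2},\qquad
\E W_I^2\le\lambda_I\,\theta_I\bar P(I)\cdot\square D_j\int_Ig^2\le\square\frac{D_j}{n^2}\int_Ig^2 .
\]
By \eqref{eq:bern}, there is $C_0=C_0(d,\Gamma,\Upsilon)$ such that, with probability at least $1-2e^{-u}$,
\begin{equation}\label{eq:dev}
|S_j(g,t)-\E S_j(g,t)|\le C_0\Big(\|g\|\frac{\sqrt{uD_j}}n+\frac{uD_j}{n^2}\Big)=\sigma_j .
\end{equation}
We work on the event where \eqref{eq:dev} holds for all $j\in J$ and for the at most $M^3$ arguments of $\widehat S$ in \eqref{eq:agg}.

\smallskip
\emph{Choice of the resolution.} Fix one such argument and let $B_j$ be the right side of \eqref{eq:A2}. The sequence $B_j$ is nonincreasing and $\sigma_j$ is nondecreasing. For $i\ge j$ we get $|S_i-S_j|\le2B_j+2\sigma_i$, so $\Delta_j\le2B_j$. By the definition of $\hat\jmath$,
\begin{align*}
|S_{\hat\jmath}-S_j|&\le\Delta_{\hat\jmath}+2\sigma_j\le\Delta_j+4\sigma_j&&\text{if }\hat\jmath\le j,\\
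|S_{\hat\jmath}-S_j|&\le\Delta_j+2\sigma_{\hat\jmath}\le2\Delta_j+2\sigma_j&&\text{if }\hat\jmath>j.
\end{align*}
Thus, for every $j\in J$,
\begin{equation}\label{eq:lepski}
\big|\widehat S(g,t)-\langle g,\tau-t\rangle_w\big|\le5(B_j+\sigma_j).
\end{equation}

Now fix $j$ with $\eta_j\le\kappa/10$, and put $E_j=b_j^2+\eta_j^2R_*+uD_j/n^2$. Let $s\in\cF_2$ and $t\in\cF$ be such that $\min(\ell(s),\ell(t))\le R_*$. Write $g=s-t$ and $\widehat D(s,t)=-2\widehat S(g,(s+t)/2)$. Then $\|\tau-(s+t)/2\|\le\Gamma\sqrt{R_*}+\|g\|/2$. By \eqref{eq:diff} and \eqref{eq:lepski},
\begin{equation}\label{eq:pair}
\big|\widehat D(s,t)-\ell(s)+\ell(t)\big|
\le5\eta_j\|g\|^2+\square\|g\|\sqrt{E_j}+\square E_j
\le\kappa\|g\|^2+\square E_j .
\end{equation}

\emph{A good midpoint.} This step is the geometric argument of \cite{Aud07,KRV24}. We show that some $s_\circ\in\cF_2$ satisfies
\begin{equation}\label{eq:mid}
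\ell(t)-\ell(s_\circ)\ge\tfrac1{18}\|s_\circ-t\|_w^2\qquad\text{for all }t\in\cF .
\end{equation}
Let $t_*\in\cF$ satisfy $\ell(t_*)=R_*$, and let
\[
\cF_\circ=\big\{t\in\cF:\ell(t)-R_*\le\tfrac14\|t-t_*\|_w^2\big\}\ni t_* .
\]
Let $t_\circ$ be a point of $\cF_\circ$ farthest from $t_*$, at distance $\rho=\|t_\circ-t_*\|_w$. Put $s_\circ=(t_*+t_\circ)/2$. The parallelogram identity gives
\[
\ell(s_\circ)=\tfrac12\big(R_*+\ell(t_\circ)\big)-\rho^2/4\le R_*-\rho^2/8 .
\]
If $t\in\cF_\circ$, then $\|s_\circ-t\|_w\le3\rho/2$ and \eqref{eq:mid} follows. If $t\notin\cF_\circ$, then
\[
\ell(t)-\ell(s_\circ)\ge\tfrac14\|t-t_*\|_w^2+\tfrac18\rho^2\ge\tfrac18\|s_\circ-t\|_w^2 .
\]

\emph{Conclusion.} We have $\ell(s_\circ)\le R_*$ and $2\kappa\|\cdot\|^2\le\|\cdot\|_w^2/18$. So \eqref{eq:pair} and \eqref{eq:mid} give $\mathcal C(s_\circ)\le\square E_j$. Applying \eqref{eq:pair} to $(\htau,t_*)$,
\[
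\ell(\htau)-R_*\le\widehat D(\htau,t_*)+\kappa\|\htau-t_*\|^2+\square E_j
\le\mathcal C(\htau)+\square E_j\le\mathcal C(s_\circ)+\square E_j .
\]
This proves \eqref{eq:oracle}. If $J=\{j\}$, then $\widehat S=S_j$, so the bound holds for the same estimator at every $u\ge1$ and can be integrated. The event $N>n$ adds at most $16e^{-n/6}\le\square D_j\log M/n^2$ to the expectation. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

It suffices to treat the three terms of $\Psi$ separately and to keep the dictionary of the largest one.

Let $m=\lfloor(\log_2M)^{1/d}\rfloor^d$, so that $2^{-d}\log_2M\le m\le\log_2M\le n$. Divide $[0,1]^d$ into $m$ cubes $Q$ of side $H=m^{-1/d}$. Fix a nonzero smooth function $\varphi$ with values in $[0,1]$ and compact support in $(0,1)^d$. Let $\varphi_Q$ be its rescaled copy on $Q$. For an amplitude $\varrho\in(0,1/2]$, the dictionary consists of the functions
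\[
t_\xi=\varrho\sum_Q\xi_Q\varphi_Q^2,\qquad\xi\in\{0,1\}^m .
\]
Let $\xi$ be uniform, and suppose that the laws $\mathbb P_\xi$ of the sample satisfy the condition of Assouad's lemma. Estimate $\xi_Q$ by choosing the nearer of $0$ and $\varrho\varphi_Q^2$ to $\htau$ in $L^2(Q)$. An error on $Q$ implies $\int_Q(\htau-t_\xi)^2\ge\varrho^2\|\varphi^2\|^2/(4m)$. Hence every estimator satisfies
\begin{equation}\label{eq:assouad}
\E\|\htau-t_\xi\|^2\ge\varrho^2\|\varphi^2\|^2/16 .
\end{equation}
In all constructions $Y\in\{-1,1\}$, so $(\pi,\mu,\tau)$ determines the law. The constant $c>0$ is small and depends only on $d,\Gamma,\alpha,\beta$.

\smallskip
\emph{The first term.} Take $\pi=1/2$, $\mu=0$, $\tau=t_\xi$ and $\varrho=c\sqrt{m/n}$. Then $R_*=0$. Neighbouring laws satisfy $\mathsf h^2\le\square n\varrho^2/m=\square c^2\le1/4$. So \eqref{eq:assouad} gives the lower bound $\square_*m/n$, for every estimator.

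\smallskip
\emph{Oscillating fields.} Fix a smooth $B$ with compact support in $(-1,1)^d$ such that $\sum_{z\in\mathbb Z^d}B(\cdot-z)^2=1$. For $h\le H$ and independent uniform signs $\varsigma_z$, let
\[
\Lambda(x)=\sum_z\varsigma_zB(x/h-z).
\]
Then $|\Lambda|\le2^{d/2}$, $\E\Lambda(x)=0$ and $\E\Lambda(x)^2=1$. Two points at sup-distance at least $2h$ involve disjoint sets of signs.

Each cube $Q$ receives its own two independent copies $\Lambda,\Lambda'$. Let $p=ch^\alpha$ and $\varrho=2pq$. On $Q$, writing $\varphi$ for $\varphi_Q$, we define two constructions:
\[
\begin{array}{llccc}
 & & 2\pi-1 & \mu & \tau\\ \hline
\text{(I)}\quad q=ch^\beta & \xi_Q=0 & p\varphi\Lambda & q\varphi\Lambda+pq\varphi^2 & 0\\
 & \xi_Q=1 & p\varphi\Lambda' & q\varphi\Lambda & 2pq\varphi^2\\ \hline
\text{(II)}\quad q=c\sqrt R & \xi_Q=0 & p\varphi\Lambda & 0 & 2q\varphi\Lambda\\
 & \xi_Q=1 & p\varphi\Lambda' & 0 & 2q\varphi\Lambda+2pq\varphi^2
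\end{array}
\]
Since $h\le H$, the derivatives of order $i$ of $\varphi\Lambda$ and of $\varphi^2$ are $O(h^{-i})$. These functions vanish near the boundary of $Q$. For small $c$, every realization therefore has $\pi\in H^\alpha$ and $\mu\in H^\beta$. We also take $c$ small enough that $|2\pi-1|$, $|\mu|$, $|\mu+\tau|$ and $2q|\Lambda|$ are at most $1/2$. Then $v\ge3/16$, and the law belongs to $\cP_f(\alpha,\beta)$. Let $\mathbb P_\xi$ be the law of the sample averaged over the signs.

Construction (II) is needed only when $R>0$. Choose
\[
h=\Big(\frac m{n^2}\Big)^{\frac1{2\alpha+2\beta+d}}\ \text{ in (I)},\qquad
h=\Big(\frac m{Rn^2}\Big)^{\frac1{2\alpha+d}}\ \text{ in (II)},
\]
and put $T=m/(n^2h^d)$. In both cases $p^2q^2=c^4T$. Up to constants, $T$ is the second term of $\Psi(\log M,R)$ in (I) and the third in (II).

Let $c_1\le1$ be the constant of Proposition~\ref{prop:hell}, and let $c_2\le c_1$ be a small constant fixed below. If $nh^d>c_2$, then $T\le m/(c_2n)$ and the first term already gives the result. So assume $nh^d\le c_2$. Then $h^d\le1/n\le H^d$, as required. By Proposition~\ref{prop:hell}, neighbouring laws satisfy
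\[
\mathsf h^2\le\square\,n^2h^dp^2q^2/m=\square c^4\le1/4 .
\]
Thus \eqref{eq:assouad} holds with $\varrho^2=4c^4T$.

\smallskip
\emph{The second term.} In (I) we have $\tau=t_\xi$ and $R_*=0$. So every estimator satisfies $\E\ell(\htau)\ge\square_*T$.

\smallskip
\emph{The third term.} In (II) we have $\tau=t_\xi+\Xi$, where $\Xi=2q\varphi_Q\Lambda$ on $Q$. For small $c$, $R_*\le\ell(t_\xi)\le2^{d+2}q^2\le R$. Moreover
\begin{equation}\label{eq:regret}
\ell(\htau)-R_*\ge\ell(\htau)-\ell(t_\xi)=\|\htau-t_\xi\|_w^2-2\langle\htau-t_\xi,\Xi\rangle_w .
\end{equation}
For both choices of $w$, the variable $w(x)\Xi(x)$ is bounded by $1/2$ and is an odd function of the signs involved at $x$. It is therefore centered, and its values at sup-distance at least $2h$ are independent. This gives $\E\langle\varphi_Q^2,\Xi\rangle_w^2\le\square H^dh^d$.

If $\htau$ is an ensemble, then $\htau-t_\xi$ lies in the span of the orthogonal functions $\varphi_Q^2$. By \eqref{eq:regret},
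\[
\ell(\htau)-R_*\ge\frac12\|\htau-t_\xi\|_w^2-2\sum_Q\frac{\langle\varphi_Q^2,\Xi\rangle_w^2}{\|\varphi_Q^2\|_w^2}.
\]
The sum has expectation at most $\square mh^d=\square(nh^d)^2T\le\square c_2^2T$. By \eqref{eq:assouad}, the first term has expectation at least $\square c^4T$. Taking $c_2$ small enough gives the lower bound $\square_*T$.

\smallskip
Finally, let $R=1$, $\alpha<d/6$ and $M\le n$, and let $\htau$ be any estimator with finite risk. Let $\Xi_0(x)$ be the conditional expectation of $w(x)\Xi(x)$ given $\xi$ and the sample. It vanishes unless some $X_i$ is within sup-distance $2h$ of $x$, because otherwise the signs involved at $x$ are still independent and uniform. Hence $\E\|\Xi_0\|^2\le\square nh^d$. By \eqref{eq:regret},
\[
\E[\ell(\htau)-R_*]\ge\E\Big[\Gamma^{-2}\|\htau-t_\xi\|^2-2\Gamma\|\htau-t_\xi\|\,\|\Xi_0\|\Big]
\ge\square_*T-\square nh^d .
\]
Here $m\le\log_2n$ and $4d/(2\alpha+d)>3$. So $nh^d\to0$ and $nh^d/T=n^3h^{2d}/m\to0$, which completes the proof. \qed

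\subsection{Proof of Corollary~\ref{cor:minimax}}

Put $y=\log M/n^2$ and $a=d/(2\alpha+d)$, so that $a/(1-a)=d/(2\alpha)$.

For the upper bound on $\cR_v(\varepsilon)$, apply \eqref{eq:ex1j} with the smallest $j$ such that
\[
D_j\ge\max\Big\{n,\ y^{-\frac d{2\alpha+2\beta+d}},\ \min\big(C\varepsilon^{-\frac d{2\alpha}},\,y^{-a}\big)\Big\},
\]
where $C=\square_*$ is large. If the minimum is its first argument, the leading constant is at most $1+\varepsilon$. Otherwise $2^{-2j\alpha}R_*\le16\,yD_j$. In both cases the remainder is at most $\square_*yD_j$, which is the announced bound.

For the lower bound, Theorem~\ref{thm:lower} gives $c_3>0$ such that $\cR_w(\varepsilon)\ge c_3\Psi(\log M,R)-\varepsilon R$ for all $R\in[0,1]$ and both choices of $w$. Take
\[
R=\min\big\{1,\ (c_3/2\varepsilon)^{1/(1-a)}y\big\}.
\]
Then $\varepsilon R\le c_3R^ay^{1-a}/2$, and $R^ay^{1-a}=\min\{y^{1-a},(c_3/2\varepsilon)^{d/(2\alpha)}y\}$. This proves all the lower bounds.

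The upper bounds on $\cR_1$ are Proposition~\ref{prop:exact} and Corollary~\ref{cor:ex23}, applied after splitting the sample in two halves. Bounded values of $n$ are covered by enlarging the constants. \qed

\appendix
\section{Proofs for the examples}

The measure $\bar P_I$ has density at least $\Gamma^{-2}$ with respect to the uniform law on $I$. By scaling and the equivalence of norms on polynomials of bounded degree, $|k_I|\le\square$. Consequently $|F-\Pi_IF|\le\square e_j(F)$ on $I\in\mathcal I_j$. For $F\in H^\gamma$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
e_j(F)\le\square_*2^{-j(\gamma\wedge(d/2))},\qquad o_j(F)\le\square_*2^{-j(\gamma\wedge1)} .
\end{equation}
In particular $e_j(F)\le\square_*(2^{-j\gamma}+n^{-1/2})$ when $D_j\ge n$.

In the corollaries we may assume that $n$ exceeds any constant $\square_*$, because $\ell(\htau)\le16$ and all remainders are at least of order $1/n$.

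\subsection{Proof of Proposition~\ref{prop:bias}}

The bound on $k_I$ gives
\[
|G_{I,\omega g}(x,x')|\le\square\Big(|g(x)|+|g(x')|+D_j\int_I|g|\Big),
\]
hence \eqref{eq:A1}. Let $|\cdot|_I$ be the norm of $L^2(\bar P_I)$. The same bound shows that $G_{I,\omega g}$ has norm at most $\square|g|_I$ in $L^2(\bar P_I^{\otimes2})$.

Put $\phi=\tau-t$. Given $X$, the variable $Y-At(X)$ has mean $F=\mu+\pi\phi$, and its covariance with $A$ is $v\phi$. For two independent observations with covariates $x,x'$, the product of the last two factors of \eqref{eq:psi} therefore has conditional mean
\[
K(x,x')=(v\phi)(x)+(v\phi)(x')+\big(\pi(x)-\pi(x')\big)\big(F(x)-F(x')\big).
\]
The law of $X$ given $X\in I$ has density $\rho_I=(f/\bar f)/\int(f/\bar f)\,d\bar P_I$ with respect to $\bar P_I$. With $\theta_I$ as in \eqref{eq:theta},
\begin{gather*}
\E S_j(g,t)=\sum_I\bar P(I)\,\theta_I\,m_I,\\
m_I=\frac12\iint G_{I,\omega g}(x,x')K(x,x')\rho_I(x)\rho_I(x')\,d\bar P_I^{\otimes2}.
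\end{gather*}

If $\rho_I$ is replaced by $1$, then by \eqref{eq:G1} and \eqref{eq:G2}, $m_I$ becomes
\[
\int\omega gv\phi\,d\bar P_I+\int\omega g\,(\pi-\Pi_I\pi)(F-\Pi_IF)\,d\bar P_I .
\]
Since $|F-\Pi_IF|_I\le e_j(\mu)+|\phi|_I$, the second integral is at most $\square|g|_I\,e_j(\pi)(e_j(\mu)+|\phi|_I)$ in absolute value.

To bound the cost of this replacement, note that on $I\times I$
\begin{gather*}
|\rho_I(x)\rho_I(x')-1|\le\square\,o_j(f/\bar f),\\
|K(x,x')|\le2|\phi(x)|+2|\phi(x')|+o_j(\pi)o_j(\mu).
\end{gather*}
Also $o_j(f/\bar f)\le2\delta$. By \eqref{eq:theta}, $\theta_I\le\square$ and $|\theta_I-1|\le\square\delta$. With $b_j$ and $\eta_j$ of the announced form, we obtain
\[
\Big|\theta_Im_I-\int\omega gv\phi\,d\bar P_I\Big|\le|g|_I\big(b_j+\eta_j|\phi|_I\big).
\]
Multiply by $\bar P(I)$, sum over $I$ and use the Cauchy--Schwarz inequality. This gives
\[
\Big|\E S_j(g,t)-\int g\phi\,\omega v\bar f\Big|\le\Gamma\|g\|\big(b_j+\eta_j\|\phi\|\big).
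\]
Since $\|\omega v\bar f-wf\|_\infty\le\square\delta$, \eqref{eq:A2} follows. \qed

\subsection{Proof of Corollary~\ref{cor:ex1}}

Here $\delta=o_j(f/\bar f)=0$. By \eqref{eq:taylor},
\[
b_j\le\square_*(2^{-j(\alpha+\beta)}+n^{-1/2}),\qquad\eta_j\le\square_*(2^{-j\alpha}+n^{-1/2}).
\]
For large $n$ we have $\eta_j\le\kappa/10$ at all levels, and Theorem~\ref{thm:upper} gives \eqref{eq:ex1j}.

For \eqref{eq:ex1}, let $R=R_*\wedge1\ge R_*/16$ and
\[
D=\max\Big\{n,\ (n^2/u)^{\frac d{2\alpha+2\beta+d}},\ (Rn^2/u)^{\frac d{2\alpha+d}}\Big\}\le n^2 .
\]
The smallest $j$ with $D_j\ge D$ belongs to $J_n$ and has $D_j\le2^dD$. At this level, $2^{-2j(\alpha+\beta)}$, $R\,2^{-2j\alpha}$ and $1/n$ are all at most $uD/n^2\le\Psi(u,R_*)$. \qed

\subsection{Proof of Corollary~\ref{cor:ex23}}

Each cube $I$ of the coarse partition has $P(I)\ge\Gamma^{-1}n^{-1/2}$. Apply \eqref{eq:bern} and a union bound to the pilot sample. With probability at least $1-\square/n$, the frequencies of $\{X\in I\}$ and $\{X\in I,A=1\}$ are within $n^{-1/5}P(I)$ of their means for all such $I$. On this event
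\[
\|\bar\pi-\pi\|_\infty\le\square_*\big(n^{-1/5}+n^{-\frac{\alpha\wedge1}{2d}}\big),
\]
and in Example 3, $\|\bar f-f\|_\infty\le\square_*(n^{-1/5}+n^{-\zeta/(2d)})$. Hence $\eta_j^2\le\square_*n^{-\nu}$ for some $\nu>0$ and all levels.

In Example 2, $o_j(f/\bar f)=0$. In Example 3, $\bar f$ is constant on the cubes of $\mathcal I_j$, so $o_j(f/\bar f)\le\square_*2^{-j\zeta}$. In both cases $b_j\le\square_*(2^{-j\gamma}+n^{-1/2})$. Apply Theorem~\ref{thm:upper} at the smallest level such that $D_j\ge n\vee(n^2/u)^{d/(2\gamma+d)}$. For the bound in expectation, use this level alone with $u=\log M$. The exceptional event for the pilots contributes at most $\square/n$. \qed

\subsection{Proof of Proposition~\ref{prop:exact}}

Let $\bar\pi$ take values in $[\Gamma^{-1},1-\Gamma^{-1}]$. Then \eqref{eq:psi2} satisfies \eqref{eq:A1}. Since $\bar f=f$, we have $\theta_I=1$ and $\E[k_I(x,X)A\mid X\in I]=\Pi_I\pi(x)$. Given the covariate of the first observation, the first term in the bracket of \eqref{eq:psi2} therefore has mean
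\[
(\mu+\tau)\,\frac{\pi(2\bar\pi-\Pi_I\pi)}{\bar\pi^2}
=(\mu+\tau)\Big[1-\Big(1-\frac\pi{\bar\pi}\Big)^2+\frac{\pi(\pi-\Pi_I\pi)}{\bar\pi^2}\Big].
\]
The same identity holds for the second term, with $\mu,1-\pi,1-\bar\pi$ in place of $\mu+\tau,\pi,\bar\pi$. So \eqref{eq:A2} holds with
\[
\eta_j=0,\qquad b_j=\square\big(e_j(\pi)+\|\bar\pi-\pi\|_4^2\big).
\]

It remains to choose the pilot. Let $\gamma=\alpha\wedge(d/2)$, and let $i$ be the smallest level with $D_i\ge n^{d/(2\gamma+d)}$. For $x\in I\in\mathcal I_i$, average $A\,k_I(x,X)\mathbf 1_{\{X\in I\}}/P(I)$ over the pilot sample. The summands have mean $\Pi_I\pi(x)$. Their absolute value and their second moment are at most $\square D_i$. So the fourth central moment of the average is at most $\square(D_i^2/n^2+D_i^3/n^3)$.

Let $\bar\pi(x)$ be this average truncated to $[\Gamma^{-1},1-\Gamma^{-1}]$, an interval that contains $\pi(x)$. By \eqref{eq:taylor},
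\[
\E\|\bar\pi-\pi\|_4^4\le\square_*n^{-\frac{4\gamma}{2\gamma+d}}\le\square_*r_\alpha(\log M).
\]
Apply Theorem~\ref{thm:upper} conditionally on the pilot, at the smallest level such that $D_j\ge n\vee(n^2/\log M)^{d/(2\alpha+d)}$, and take expectations. \qed

\section{Distance between the mixtures}

\begin{proposition}\label{prop:hell}
There is $c_1\in(0,1]$, depending only on $d$ and $\Gamma$, with the following property. In constructions (I) and (II), if $nh^d\le c_1$ and $\xi,\xi'$ differ only at one cube $Q$, then
\[
\mathsf h^2(\mathbb P_\xi,\mathbb P_{\xi'})\le\square\,n^2H^dh^dp^2q^2 .
\]
\end{proposition}

\begin{proof}
The covariates have the same law under both mixtures, so we condition on them. The pairs $(A_i,Y_i)$ with $X_i\notin Q$ are independent of the others and have the same law under both. Join two covariates of $Q$ when their sup-distance is less than $2h$. Distinct connected components involve disjoint sets of signs, so they are independent under both mixtures. By subadditivity, it suffices to add up their squared Hellinger distances.

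Consider a component with $l$ points. Code the treatment by $a_i=2A_i-1$, and let the subscript $i$ denote evaluation at $X_i$. When $\xi_Q=b$, the probability of $(a_i,y_i)_{i\le l}$ is $4^{-l}\mathcal L_b$, where
\[
\mathcal L_b=\E\prod_{i\le l}\big(1+a_ip\varphi_i\Lambda_i^{(b)}\big)\big(1+y_i\chi_iq\varphi_i\Lambda_i+y_i\chi_{i,b}\,pq\varphi_i^2\big).
\]
Here $\Lambda^{(0)}=\Lambda$, $\Lambda^{(1)}=\Lambda'$ and $\chi_{i,1}=1+a_i$. In (I), $\chi_i=\chi_{i,0}=1$. In (II), $\chi_i=1+a_i$ and $\chi_{i,0}=0$.

If $l=1$, we use $\E\Lambda_1=0$, $\E\Lambda_1^2=1$ and $a_1(1+a_1)=1+a_1$. In both constructions,
\[
\mathcal L_0=\mathcal L_1=1+y_1(1+a_1)\,pq\varphi_1^2 .
\]
Isolated points therefore contribute nothing.

If $l\ge2$, put $U=\prod_i(1+a_ip\varphi_i\Lambda_i)$ and $V=\prod_i(1+y_i\chi_iq\varphi_i\Lambda_i)$. All factors in $U$, $V$ and $\mathcal L_b$ lie in $[1/2,3/2]$. Changing one factor at a time, we find $C=C(d)$ such that
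\begin{gather*}
|\mathcal L_0-\E[UV]|\le C^lpq,\qquad|\mathcal L_1-\E U\,\E V|\le C^lpq,\\
|U-1|\le C^lp,\qquad|V-1|\le C^lq .
\end{gather*}
The last two bounds give $|\mathrm{Cov}(U,V)|\le2C^{2l}pq$. Since $\mathcal L_0\ge4^{-l}$, the squared Hellinger distance of the component is at most
\[
\max_{(a_i,y_i)}\frac{(\mathcal L_0-\mathcal L_1)^2}{\mathcal L_0}\le C_1^l\,p^2q^2,\qquad C_1=C_1(d).
\]

A component with $l$ points contains a spanning tree, and there are $l^{l-2}$ trees on $l$ labelled vertices. The expected number of such components is therefore at most
\[
\binom nl\,l^{l-2}\,\Gamma H^d\big(\Gamma(4h)^d\big)^{l-1}\le e^l\,\Gamma nH^d\big(4^d\Gamma nh^d\big)^{l-1}.
\]
Multiply by $C_1^lp^2q^2$ and sum over $l\ge2$. If $c_1\le(2e\,4^dC_1\Gamma)^{-1}$, the series is at most twice its first term, which is $\square\,n^2H^dh^dp^2q^2$.
\end{proof}

\end{document}
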